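# Necessary and sufficient condition for a triplet pair amplitude in a trapped $s$-wave superfluid Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a trapped three-dimensional Fermi superfluid with a contact $s$-wave interaction has a spin-triplet pair amplitude. Broken inversion and spin rotation symmetries are known to be necessary. In the Bogoliubov–de Gennes theory at any temperature, we prove that the triplet amplitude vanishes if and only if the two species have equal masses, feel equal trap forces, and are equally populated. In every other case, it has a $p$-wave component in each neighborhood of each point where the modulus of the order parameter has a nonzero slope. For population imbalance, we obtain a strictly positive sum rule for this component. We also show that the triplet condensate fraction is then at most one eighth of the polarization. For unequal masses or trap forces, we derive short-distance laws with universal coefficients. Given the standard two- and three-body short-distance behavior of the zero-range gas, these laws hold for exact many-body eigenstates, and establish the induction beyond mean-field theory.

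## I. Introduction

In a trapped Fermi superfluid, the surroundings of a Cooper pair are not symmetric under inversion about its center. A pair formed by an $s$-wave interaction can therefore acquire an odd-parity, spin-triplet component. This component is of practical interest, because a sudden switch to a $p$-wave interaction would turn it into a $p$-wave order parameter.

Endo, Inotani, Hanai, and Ohashi [1] proved that the triplet amplitude requires both broken inversion symmetry and broken spin rotation symmetry. They found it numerically in a mean-field lattice model with trap-potential difference, mass imbalance, or spin imbalance. Reference [2] extended these computations to the three-dimensional continuum. The symmetry argument gives only a necessary condition, and the computations concern particular parameters.

The closest analytic work is by Zapata, Sols, and Demler [3]. For equal masses at zero temperature, they wrote the triplet amplitude and the polarization as sums over the same quasiparticle states. They concluded that polarization and an inhomogeneous order parameter together suffice, although their formula does not by itself exclude cancellation in the triplet sum. They also showed numerically, in one dimension, that spin-dependent forces stretch the pairs and mix in a $p$-wave component. Related work describes singlet–triplet mixing in Larkin–Ovchinnikov states through Lifshitz invariants [4]. General conditions have been given for odd-frequency pairing [5], but that amplitude vanishes at equal times and is a different quantity.

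The aim of this paper is to replace the necessary condition of Ref. [1] by a complete criterion. We obtain three results for the zero-range gas in three dimensions.

1. In the Bogoliubov–de Gennes (BdG) theory, the triplet amplitude vanishes precisely when the masses, trap forces, and populations are all equal. The three imbalances can never cancel one another. This holds for any temperature and coupling strength, and it can be decided near a single point of the cloud.
2. For spin imbalance, the $p$-wave order parameter proposed in Ref. [1] is always nonzero, and the triplet condensate fraction has a sharp upper bound.
3. For unequal masses or trap forces, the induction persists for exact many-body eigenstates. Here we use the known three-body short-distance law as an input.

Our starting point is the $1/r$ singularity of the pair amplitude, which is familiar from the regularization of the gap equation [6,7]. The idea of extracting state-independent relations from this singularity is due to Tan [8] (see also Ref. [9]). We apply it to the odd-parity part of the pair amplitude.

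Section II states and proves the criterion. Section III gives the sum rule and the upper bound. Section IV goes beyond mean-field theory. We set $\hbar=k_{\rm B}=1$.

## II. Necessary and sufficient condition for the triplet pair amplitude to appear

We consider fermions with pseudospin $\alpha=\uparrow,\downarrow$, a contact interaction, and one-particle Hamiltonians

$$
h_\alpha=-\frac{\nabla^2}{2m_\alpha}+V_\alpha(\mathbf x)-\mu_\alpha . \tag{1}
$$

The potentials are real analytic and confining, with $V_\alpha\ge c|\mathbf x|^\epsilon-C$ for some $c,\epsilon>0$. Anisotropic and mutually displaced harmonic traps are included. The pair amplitude and its triplet part are

$$
F(\mathbf x,\mathbf y)=\langle\Psi_\uparrow(\mathbf x)\Psi_\downarrow(\mathbf y)\rangle,\qquad
F_{\rm t}(\mathbf x,\mathbf y)=\tfrac12\,[F(\mathbf x,\mathbf y)-F(\mathbf y,\mathbf x)]. \tag{2}
$$

In the notation of Ref. [1], $\Phi_{\rm t}^{S_z=0}=\sqrt2F_{\rm t}$. The components with $S_z=\pm1$ vanish because $S_z$ is conserved.

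We write $\mathbf R=(\mathbf x+\mathbf y)/2$ and $\mathbf r=\mathbf x-\mathbf y$. The *$p$-wave component* of $F_{\rm t}$ is its projection onto angular momentum $l=1$ in $\mathbf r$, at fixed $\mathbf R$.

In the BdG theory, the Hamiltonian and density matrix for the Nambu field $(\Psi_\uparrow,-\Psi_\downarrow^\dagger)$ are

$$
\mathcal H=\begin{pmatrix}h_\uparrow&-\Delta\\-\Delta^*&-h_\downarrow\end{pmatrix},\qquad
\Gamma=f(\mathcal H)=\begin{pmatrix}\gamma_\uparrow&F\\F^\dagger&1-\gamma_\downarrow^{\rm T}\end{pmatrix}. \tag{3}
$$

Here $\gamma_\alpha(\mathbf x,\mathbf y)=\langle\Psi^\dagger_\alpha(\mathbf y)\Psi_\alpha(\mathbf x)\rangle$, and $f$ is the Fermi function at temperature $T\ge0$, with $f(0)=1/2$. The Hartree potential is proportional to the bare coupling, so it is absent in the zero-range limit.

We assume that the atom numbers $N_\alpha={\rm Tr}\,\gamma_\alpha$ are finite. We also assume that $\Delta(\mathbf x)$ is continuously differentiable with bounded gradient, tends to zero at infinity, and is not identically zero. The gap equation will not be needed. The results thus apply to every self-consistent solution with these properties, including vortex states and spatially oscillating states.

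**Criterion.** *Let $\mathbf R_0$ be any point with $\nabla|\Delta|^2\ne0$. The following statements are equivalent.*

*(a) $m_\uparrow=m_\downarrow$, $V_\uparrow-V_\downarrow$ is constant, and $N_\uparrow=N_\downarrow$.*

*(b) $F_{\rm t}$ vanishes identically.*

*(c) The $p$-wave component of $F_{\rm t}$ vanishes in some neighborhood of $(\mathbf R,\mathbf r)=(\mathbf R_0,\mathbf 0)$.*

Such points $\mathbf R_0$ exist, because $\Delta$ is nonzero and decays. Clearly (b) implies (c). We derive (a) from (c), one condition at a time, and prove along the way that (a) implies (b).

### A. Equation for the pair amplitude

Since $\Gamma^2\le\Gamma$, we have $FF^\dagger\le\gamma_\uparrow$, so $F$ is square integrable. The upper right block of $[\mathcal H,\Gamma]=0$ gives, in the sense of distributions,

$$
[h_\uparrow(\mathbf x)+h_\downarrow(\mathbf y)]F(\mathbf x,\mathbf y)=\Delta(\mathbf x)\delta(\mathbf x-\mathbf y)+S(\mathbf x,\mathbf y), \tag{4}
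$$

$$
S(\mathbf x,\mathbf y)=-\Delta(\mathbf x)\gamma_\downarrow(\mathbf y,\mathbf x)-\gamma_\uparrow(\mathbf x,\mathbf y)\Delta(\mathbf y). \tag{5}
$$

We introduce

$$
M=m_\uparrow+m_\downarrow,\quad m_{\rm r}=\frac{m_\uparrow m_\downarrow}{M},\quad \eta=\frac{m_\uparrow-m_\downarrow}{M},\quad \mathbf R_{\rm c}=\mathbf R+\frac{\eta}{2}\mathbf r, \tag{6}
$$

where $\mathbf R_{\rm c}$ is the center of mass of the pair. The source $S$ has no singularity at $\mathbf r=0$. More precisely, there is an integrable function $S_0$ such that

$$
\int d\mathbf R_{\rm c}\,|S(\mathbf R_{\rm c},\mathbf r)-S_0(\mathbf R_{\rm c})|\to0\qquad(r\to0). \tag{7}
$$

To see this, expand $\gamma_\alpha$ in its natural orbitals $\phi_k$. Each term of Eq. (5) is an occupation number times a product of translates of the square-integrable functions $\phi_k$ and $\Delta\phi_k^*$. Such a product is continuous in $\mathbf r$ in the $L^1$ norm, and its norm is at most $\sup|\Delta|$. The occupation numbers are summable, so Eq. (7) follows.

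### B. Mass imbalance and trap-potential difference

Appendix A proves two expansions for any square-integrable solution of Eq. (4) whose source obeys Eq. (7). Let $\chi$ be a smooth function of compact support. As $r\to0$,

$$
\int d\mathbf R\,\chi F_{\rm t}=\frac{m_{\rm r}\eta}{4\pi}\,\hat{\mathbf r}\cdot\!\int d\mathbf R\,\chi\nabla\Delta+O(r^{1/2}), \tag{8}
$$

$$
\int d\mathbf R_{\rm c}\,\chi F_{\rm odd}=\mathbf r\cdot\mathbf b_\chi+\frac{m_{\rm r}^3}{4\pi}\,r\,\mathbf r\cdot\!\int d\mathbf R_{\rm c}\,\chi\Delta\,\mathbf g+o(r^2). \tag{9}
$$

In each integral, $\chi$ is a function of the integration variable. The quantity $F_{\rm odd}$ is the part of $F$ that is odd in $\mathbf r$ at fixed $\mathbf R_{\rm c}$, the vector $\mathbf b_\chi$ is independent of $\mathbf r$, and

$$
\mathbf g=\frac{\nabla V_\uparrow}{m_\uparrow}-\frac{\nabla V_\downarrow}{m_\downarrow}. \tag{10}
$$

All the explicit terms in Eqs. (8) and (9) are pure $p$-waves.

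Now assume (c), and take $\chi$ supported near $\mathbf R_0$. The $p$-wave projection of Eq. (8) gives $\eta\nabla\Delta=0$ there. Since $\nabla\Delta(\mathbf R_0)\ne0$, we find $m_\uparrow=m_\downarrow\equiv m$.

It follows that $F_{\rm odd}=F_{\rm t}$. The two explicit terms in Eq. (9) are of different orders in $r$, so each must vanish. Thus $\Delta\mathbf g=0$ near $\mathbf R_0$. Since $\Delta(\mathbf R_0)\ne0$, the difference $V_\uparrow-V_\downarrow$ is constant near $\mathbf R_0$. By analyticity, it is constant everywhere.

### C. Spin imbalance

When the first two conditions in (a) hold, we can write $h_\uparrow=h-\lambda$ and $h_\downarrow=h+\lambda$. Here $\lambda$ is a constant and $h=-\nabla^2/2m+V-\mu$. Then

$$
\mathcal H=\mathcal H_0-\lambda,\qquad \mathcal H_0=\begin{pmatrix}h&-\Delta\\-\Delta^*&-h\end{pmatrix}. \tag{11}
$$

Let $\psi_n=(u_n,v_n)$ be an orthonormal eigenbasis of $\mathcal H_0$, with eigenvalues $E_n$ of both signs. The vectors $(v_n^*,-u_n^*)$ form a second eigenbasis, with eigenvalues $-E_n$.

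Expanding $\Gamma$ in the first basis gives

$$
F(\mathbf x,\mathbf y)=\sum_nf(E_n-\lambda)u_n(\mathbf x)v_n^*(\mathbf y),\qquad
\gamma_\uparrow(\mathbf x,\mathbf y)=\sum_nf(E_n-\lambda)u_n(\mathbf x)u_n^*(\mathbf y).
$$

In the second basis, we use completeness and $f(-E)=1-f(E)$. This gives the same two sums for $F(\mathbf y,\mathbf x)$ and $\gamma_\downarrow(\mathbf x,\mathbf y)$, with $\lambda$ replaced by $-\lambda$. Subtraction yields

$$
2F_{\rm t}=\sum_nq_nu_n(\mathbf x)v_n^*(\mathbf y),\qquad
\gamma_\uparrow-\gamma_\downarrow=\sum_nq_nu_n(\mathbf x)u_n^*(\mathbf y), \tag{12}
$$

$$
q_n=f(E_n-\lambda)-f(E_n+\lambda)=\frac{\sinh(\lambda/T)}{\cosh(\lambda/T)+\cosh(E_n/T)}. \tag{13}
$$

Because $q_n$ is even in $E_n$, averaging over the two bases gives the spin density as

$$
\delta n\equiv n_\uparrow-n_\downarrow=\frac12\sum_nq_n\left(|u_n|^2+|v_n|^2\right),\qquad N_\uparrow-N_\downarrow=\frac12\sum_nq_n. \tag{14}
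$$

At $T=0$, these are the formulas of Ref. [3].

These sums converge absolutely in the norms used below. Indeed, the number of eigenvalues with $|E_n|<E$ grows at most as a power of $E$, so $\sum_n|q_n|(1+E_n^2)<\infty$. The eigenvalue equation also gives $\|h\psi_n\|\le|E_n|+\sup|\Delta|$, and hence $\|\nabla\psi_n\|^2\le C(1+|E_n|)$.

All nonzero $q_n$ have the sign of $\lambda$. Therefore $N_\uparrow=N_\downarrow$ forces every $q_n$ to vanish, and Eq. (12) gives $F_{\rm t}=0$. This proves that (a) implies (b).

It remains to show that (c) forces $N_\uparrow=N_\downarrow$. The antisymmetric part of Eq. (4) is

$$
[h(\mathbf x)+h(\mathbf y)]F_{\rm t}
=\frac12\sum_nq_n\left[(\Delta u_n^*)(\mathbf x)\,u_n(\mathbf y)-u_n(\mathbf x)\,(\Delta u_n^*)(\mathbf y)\right]
=\frac12\,\mathbf r\cdot\mathbf J(\mathbf R)+o(r), \tag{15}
$$

$$
\mathbf J=\delta n\,\nabla\Delta-2i\Delta\sum_nq_n\,{\rm Im}(u_n^*\nabla u_n). \tag{16}
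$$

The remainder is $o(r)$ in $L^1(d\mathbf R)$, since $u_n$ and $\Delta u_n^*$ have square-integrable gradients obeying the bound above.

On any bounded range of $\mathbf R$, the operator on the left of Eq. (15) is

$$
-\frac{\nabla_{\mathbf r}^2}{m}-\frac{\nabla_{\mathbf R}^2}{4m}+2V(\mathbf R)-2\mu+O(r^2). \tag{17}
$$

Every term except the last commutes with the $p$-wave projection. Moreover, Eq. (12) gives $\int d\mathbf R\,|F_{\rm t}|\le\frac12\sum_n|q_n|$ for every $\mathbf r$.

We multiply Eq. (15) by a function $\chi(\mathbf R)$ supported near $\mathbf R_0$, integrate over $\mathbf R$, and project onto the $p$-wave. By (c), the left side is $O(r^2)$. The term linear in $\mathbf r$ on the right must then vanish, so $\mathbf J=0$ near $\mathbf R_0$. On the other hand,

$$
{\rm Re}(\Delta^*\mathbf J)=\tfrac12\,\delta n\,\nabla|\Delta|^2 . \tag{18}
$$

Hence $\delta n=0$ near $\mathbf R_0$. By Eq. (14), each $\psi_n$ with $q_n\ne0$ vanishes on an open set.

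We now use the unique continuation theorem [10]. It states that a function in $H^2_{\rm loc}(\mathbb R^3)$ which locally obeys $|\nabla^2\psi|\le C|\psi|$, and vanishes on an open set, vanishes everywhere. It also holds for two-component functions, since the underlying Carleman inequality can be summed over components. The BdG equation supplies the required local bound.

A normalized $\psi_n$ therefore cannot vanish on an open set. All $q_n$ must be zero, and $N_\uparrow=N_\downarrow$. This completes the proof of the criterion.

The criterion shows exactly when broken spin rotation symmetry fails to be sufficient in a trap. By Eqs. (13) and (14), this happens only when the symmetry is broken by a constant field alone, $T=0$, and $|\lambda|<\min_n|E_n|$. The gas then stays unpolarized.

Appendix B extends the criterion to fields whose direction in spin space varies with position. All three triplet components can occur in that case.

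## III. Magnitude of the triplet pair amplitude in a spin-imbalanced superfluid Fermi gas

We keep the setting of Sec. II C and take $N_\uparrow>N_\downarrow$, so that $\lambda>0$. The local $p$-wave amplitude is

$$
\mathbf b(\mathbf R)=\nabla_{\mathbf r}F_{\rm t}\big|_{\mathbf r=0}=\frac14\sum_nq_n\,(v_n^*\nabla u_n-u_n\nabla v_n^*). \tag{19}
$$

This slope controls the conversion of pairs into $p$-wave molecules [3]. It also fixes the order parameter that appears in Ref. [1] just after a $p$-wave interaction of strength $U_p$ is switched on:

$$
\Delta_p(\mathbf p,\mathbf R)=U_p\sum_{\mathbf p'}\mathbf p\cdot\mathbf p'\,\Phi_{\rm t}^{S_z=0}(\mathbf p',\mathbf R)=-i\sqrt2\,U_p\,\mathbf p\cdot\mathbf b(\mathbf R). \tag{20}
$$

A nonzero $F_{\rm t}$ could in principle have zero slope at $\mathbf r=0$. The next result excludes this.

Let $\tau_z={\rm diag}(1,-1)$ and $w_{nk}=|\langle\psi_n|\tau_z|\psi_k\rangle|^2$. We write $N=N_\uparrow+N_\downarrow$ and $P=(N_\uparrow-N_\downarrow)/N$. With the normalization of Ref. [1], the triplet condensate fraction is $N_{\rm c}^{\rm t}=\|F_{\rm t}\|^2/N$, where the norm is that of $L^2(\mathbb R^6)$.

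**Sum rule and bound.** *At every $T\ge0$,*

$$
{\rm Re}\int d\mathbf R\,\nabla\Delta^*\cdot\mathbf b=\frac m{16}\sum_{n,k}w_{nk}(q_n-q_k)(E_k^2-E_n^2)>0, \tag{21}
$$

$$
0<N_{\rm c}^{\rm t}\le\frac P8\tanh\frac{\lambda}{2T}. \tag{22}
$$

*The constant $1/8$ cannot be lowered within the class of pair fields of Sec. II.*

We first prove Eq. (22). The matrix $w_{nk}$ is symmetric, and its rows sum to one. By Eq. (12), the operator $Q=\sum_nq_n|\psi_n\rangle\langle\psi_n|$ has upper right block $2F_{\rm t}$. The only nonzero blocks of $Q-\tau_zQ\tau_z$ are therefore $4F_{\rm t}$ and $4F_{\rm t}^\dagger$. Its Hilbert–Schmidt norm gives

$$
32\,\|F_{\rm t}\|^2=\sum_{n,k}w_{nk}(q_n-q_k)^2 . \tag{23}
$$

Equation (13) implies $0\le q_n\le\tanh(\lambda/2T)$. Using $(q_n-q_k)^2\le q_n^2+q_k^2$ and Eq. (14), we bound the right side by

$$
2\sum_nq_n^2\le4(N_\uparrow-N_\downarrow)\tanh(\lambda/2T).
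$$

This is the upper bound in Eq. (22). The strict lower bound follows from the criterion.

To prove Eq. (21), we evaluate $\|\mathcal H_0\tau_z\psi_n\|^2-\|\mathcal H_0\psi_n\|^2$ both in the eigenbasis and from Eq. (11):

$$
\begin{aligned}
\sum_kw_{nk}(E_k^2-E_n^2)&=4\,{\rm Re}\left[\langle hu_n|\Delta v_n\rangle-\langle\Delta^*u_n|hv_n\rangle\right]\\
&=\frac2m\,{\rm Re}\int d\mathbf R\,\nabla\Delta\cdot(v_n\nabla u_n^*-u_n^*\nabla v_n).
\end{aligned} \tag{24}
$$

In the second step, the potential terms cancel and the kinetic terms are integrated by parts.

We multiply by $q_n$ and sum over $n$. The right side becomes $(8/m)\,{\rm Re}\int\nabla\Delta\cdot\mathbf b^*$. The double sum on the left converges absolutely, because $\sum_kw_{nk}E_k^2\le C(1+E_n^2)$. Symmetrizing it in $n$ and $k$ gives the equality in Eq. (21).

Since $q_n$ is a non-increasing function of $E_n^2$, every term in Eq. (21) is nonnegative. Since $F_{\rm t}\ne0$, Eq. (23) contains a term with $w_{nk}>0$ and $q_n\ne q_k$. The corresponding term in Eq. (21) is strictly positive. Thus $\Delta_p$ cannot vanish identically.

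Finally, we show that $1/8$ is optimal. Choose the trap and $\mu$ so that $h$ has two consecutive nondegenerate levels $\pm\varepsilon$, with real eigenfunctions $\phi_\pm$. Set $T=0$, $\lambda=\varepsilon$, and $\Delta=tD$. Here $D$ is real, smooth, and compactly supported, with $D_0=\int\phi_+D\phi_->0$.

At $t=0$, the level $\varepsilon$ of $\mathcal H_0$ is spanned by $(\phi_+,0)$ and $(0,\phi_-)$. For small $t>0$, it splits into $\varepsilon\mp tD_0+O(t^2)$, and the lower eigenvector tends to $(\phi_+,\phi_-)/\sqrt2$. This state and its negative-energy partner have $q_n=1$, and all other $q_n$ vanish. Hence $N_\uparrow-N_\downarrow=1$, and as $t\to0$,

$$
F_{\rm t}\to\tfrac14\left[\phi_+(\mathbf x)\phi_-(\mathbf y)-\phi_-(\mathbf x)\phi_+(\mathbf y)\right],\qquad\|F_{\rm t}\|^2\to\tfrac18 . \tag{25}
$$

## IV. Induction of the triplet pair amplitude beyond mean-field theory

Equations (8) and (9) rely only on Eqs. (4) and (7). We now obtain these two equations for the interacting gas itself, working in the zero-range model as in the usual derivations of Tan's relations [9,11].

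Let $\Xi_N$ and $\Xi_{N-2}$ be normalized eigenstates with populations $(N_\uparrow,N_\downarrow)$ and $(N_\uparrow-1,N_\downarrow-1)$. We identify $\mu_\uparrow+\mu_\downarrow$ with their energy difference. The number-conserving pair amplitude is

$$
F(\mathbf x,\mathbf y)=\langle\Xi_{N-2}|\Psi_\uparrow(\mathbf x)\Psi_\downarrow(\mathbf y)|\Xi_N\rangle=c_N\int dX\,\Xi_{N-2}^*(X)\,\Xi_N(\mathbf x,\mathbf y,X). \tag{26}
$$

Here $|c_N|=\sqrt{N_\uparrow N_\downarrow}$, and $X$ collects the other $N-2$ positions. This $F$ is square integrable.

We use two known short-distance properties. The first is the contact condition that defines the model. When opposite-spin atoms $i,j$ approach each other at fixed center of mass,

$$
\Xi_N=\left(\frac1{r_{ij}}-\frac1{a_s}\right)A_{ij}+O(r_{ij}). \tag{27}
$$

Here $a_s$ is the scattering length. The squared norm of $A_{ij}$ is finite, and is proportional to the two-body contact.

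The second concerns a third atom at a small displacement $\mathbf u$ from this pair. The wave function scales as the three-body hyperradius to the power $s-2$, so that $A_{ij}\propto u^{s-1}$ [11,12]. The squared norm of the coefficient defines the three-body contact (Ref. [11], Secs. 2.3 and 2.4). We use this law in the integrated form

$$
\int d\mathbf R\,dX'\,|A_{ij}(\mathbf R;\mathbf R+\mathbf u,X')|^2=O(u^{2s-2}), \tag{28}
$$

where $\mathbf R$ is the pair position and $X'$ denotes the remaining atoms. For equal masses, $s=1.7727\ldots$. More generally, $s>1$ when the heavy-to-light mass ratio is below $8.62$ [13], which we assume. We need only that the left side of Eq. (28) tends to zero.

The exact counterpart of the order parameter is

$$
\Delta(\mathbf R)=\frac{2\pi c_N}{m_{\rm r}}\int dX\,\Xi_{N-2}^*(X)\,A_{\mathbf x\mathbf y}(\mathbf R;X), \tag{29}
$$

where $A_{\mathbf x\mathbf y}$ belongs to the pair removed in Eq. (26).

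**Exact result.** *Given Eqs. (27) and (28), the amplitude (26) obeys Eqs. (8) and (9), for any scattering length and any populations. If $\Delta\not\equiv0$, then $F_{\rm t}$ has a nonzero $p$-wave component whenever $m_\uparrow\ne m_\downarrow$ or $V_\uparrow-V_\downarrow$ is not constant.*

To derive this, we note that Eq. (27) adds a source $(2\pi/m_{\rm r})A_{ij}\delta(\mathbf r_{ij})$ for each opposite-spin pair to the noninteracting Schrödinger equation for $\Xi_N$. We multiply that equation by $c_N\Xi_{N-2}^*$, integrate over $X$, and use Green's theorem to move the derivatives in $X$ onto $\Xi_{N-2}^*$. There are three kinds of pairs.

For a pair lying entirely within $X$, the surface terms cancel, because both states obey the contact condition with the same $a_s$. This is the Hermiticity of the $(N-2)$-body Hamiltonian. The pair $(\mathbf x,\mathbf y)$ gives $\Delta(\mathbf x)\delta(\mathbf x-\mathbf y)$. The remaining pairs have one atom in $X$, and we obtain Eq. (4) with

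$$
S=\frac{2\pi c_N}{m_{\rm r}}\int dX\,\Xi_{N-2}^*\Big[\sum_{j\in X,\downarrow}A_{\mathbf xj}\,\delta(\mathbf x-\mathbf r_j)+\sum_{i\in X,\uparrow}A_{i\mathbf y}\,\delta(\mathbf r_i-\mathbf y)\Big]. \tag{30}
$$

In the first sum, the close pair is at $\mathbf x$, and the atom at $\mathbf y$ is a distance $r$ from it. In the second sum, the roles of $\mathbf x$ and $\mathbf y$ are exchanged. At fixed $\mathbf r$, integration over $\mathbf R_{\rm c}$ restores the integration over the argument of $\Xi_{N-2}$ that the delta function removed. The Cauchy–Schwarz inequality and Eq. (28) then give

$$
\int d\mathbf R_{\rm c}\,|S(\mathbf R_{\rm c},\mathbf r)|=O(r^{s-1})\to0 . \tag{31}
$$

Equation (7) thus holds with $S_0=0$, and Appendix A applies.

The function $\Delta$ is square integrable, so it cannot be a nonzero constant. If $\eta\ne0$, the leading term of Eq. (8) is therefore nonzero for some $\chi$. If $\eta=0$ and $V_\uparrow-V_\downarrow$ is not constant, analyticity gives $\mathbf g\ne0$ almost everywhere. The second term of Eq. (9) is then nonzero for some $\chi$, and the linear term cannot cancel it. This proves the result.

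The two laws have different origins. Equation (8) arises because the midpoint of an unequal-mass pair differs from its center of mass. This term is absent from $F_{\rm odd}$, which is the part seen by a Galilean-invariant $p$-wave interaction. Equation (9) describes an internal deformation of the pair, and quantifies the stretching picture of Ref. [3]. For concentric isotropic harmonic traps with frequencies $\omega_\alpha$, its nonanalytic term is

$$
\frac{m_{\rm r}^3}{4\pi}\,(\omega_\uparrow^2-\omega_\downarrow^2)\,\Delta(\mathbf R_{\rm c})\,r\,(\mathbf r\cdot\mathbf R_{\rm c}). \tag{32}
$$

It has a node for $\mathbf r\perp\mathbf R_{\rm c}$, in agreement with Refs. [1,2]. The scattering length and the many-body state enter only through $\Delta$.

## V. Summary

We have given a necessary and sufficient condition for a triplet pair amplitude in a trapped $s$-wave Fermi superfluid. In the zero-range BdG theory, this amplitude vanishes exactly when the masses, trap forces, and populations are all equal. Otherwise, a $p$-wave component is present around every point where $|\Delta|$ has a nonzero slope. The three imbalances cannot cancel, because they appear at different orders in the distance between the paired atoms.

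For spin imbalance, the sum rule (21) guarantees a nonzero $p$-wave order parameter immediately after the interaction switch proposed in Ref. [1]. The bound (22) limits the triplet condensate fraction available for that switch to $P/8$. For unequal masses or trap forces, the induction also holds for exact eigenstates, given the three-body law (28).

For population imbalance alone, we have proved sufficiency only within the BdG theory, and the corresponding statement for exact eigenstates remains open. Our arguments use the zero-range limit, so they do not cover lattice or finite-cutoff models with a Hartree potential. We have not studied the time evolution after the interaction switch.

## Appendix A: Derivation of Eqs. (8) and (9)

We assume that $F\in L^2(\mathbb R^6)$ satisfies Eqs. (4) and (7), and that $\Delta$ is locally integrable. If $\Delta$ is not differentiable, $\int\chi\nabla\Delta$ means $-\int\Delta\nabla\chi$.

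In the coordinates $(\mathbf R_{\rm c},\mathbf r)$,

$$
h_\uparrow+h_\downarrow=-\frac{\nabla_{\mathbf r}^2}{2m_{\rm r}}-\frac{\nabla_{\mathbf R_{\rm c}}^2}{2M}+W, \tag{A1}
$$

where

$$
W=V_\uparrow\Big(\mathbf R_{\rm c}+\frac{m_\downarrow}M\mathbf r\Big)+V_\downarrow\Big(\mathbf R_{\rm c}-\frac{m_\uparrow}M\mathbf r\Big)-\mu_\uparrow-\mu_\downarrow .
$$

In particular, $\nabla_{\mathbf r}W|_{\mathbf r=0}=m_{\rm r}\mathbf g$.

Let $\varphi(\mathbf R_{\rm c},\mathbf r)$ be smooth, with its support in $\mathbf R_{\rm c}$ inside a fixed ball. We write $F[\varphi](\mathbf r)=\int d\mathbf R_{\rm c}\,\varphi F$, and similarly for $S$ and $\Delta$. For a test function $\chi$ independent of $\mathbf r$, Eq. (4) becomes

$$
-\frac{\nabla^2F[\chi]}{2m_{\rm r}}=\Delta[\chi]\,\delta(\mathbf r)+F[\chi_1]+S[\chi],\qquad
\chi_1=\Big(\frac{\nabla^2_{\mathbf R_{\rm c}}}{2M}-W\Big)\chi. \tag{A2}
$$

We first isolate the singularity. Put $\kappa=m_{\rm r}/2\pi$ and $\zeta_\chi=F[\chi]-\kappa\Delta[\chi]/r$. The subtraction removes the delta function from Eq. (A2). By Eq. (7) and the Cauchy–Schwarz inequality, $\zeta_\chi$ and $\nabla^2\zeta_\chi$ are square integrable on a small ball around $\mathbf r=0$, with norms at most $C\|\chi\|_{C^2}$.

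The interior $H^2$ estimate for the Laplacian and the three-dimensional embedding $H^2\subset C^{0,1/2}$ [14] now give, on a smaller ball,

$$
|\zeta_\chi(\mathbf r)|\le C\|\chi\|_{C^2},\qquad|\zeta_\chi(\mathbf r)-\zeta_\chi(\mathbf 0)|\le C\|\chi\|_{C^2}\,r^{1/2}. \tag{A3}
$$

The map $\chi\mapsto\zeta_\chi$ is linear. By using a countable dense set of test functions, the exceptional null set of $\mathbf r$ can be chosen independently of $\chi$. We may therefore take $\chi=\varphi(\cdot,\mathbf r)$ at each $\mathbf r$. Writing $\varphi_0=\varphi(\cdot,\mathbf 0)$ and expanding $\varphi$ in $\mathbf r$, we obtain

$$
F[\varphi](\mathbf r)=\frac{\kappa\Delta[\varphi_0]}r+\zeta_{\varphi_0}(\mathbf 0)+\kappa\,\hat{\mathbf r}\cdot\Delta\big[\nabla_{\mathbf r}\varphi|_{\mathbf r=0}\big]+O(r^{1/2}). \tag{A4}
$$

The first two terms are even in $\mathbf r$.

For Eq. (8), choose $\varphi=\chi(\mathbf R_{\rm c}-\eta\mathbf r/2)=\chi(\mathbf R)$. The odd part of $F[\varphi]$ is then $\int d\mathbf R\,\chi F_{\rm t}$. Since $\nabla_{\mathbf r}\varphi|_{\mathbf r=0}=-\eta\nabla\chi/2$, Eq. (A4) gives Eq. (8).

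For Eq. (9), let $Y(\mathbf r)$ be the odd part of $F[\chi]$, and put $\mathbf G=\int\chi\Delta\mathbf g$. By Eq. (A4), the odd part of $F[\chi_1]$ is $-\kappa m_{\rm r}\hat{\mathbf r}\cdot\mathbf G+O(r^{1/2})$. By Eq. (7), the odd part of $S[\chi]$ tends to zero. Since $\nabla^2[r\,\mathbf r\cdot\mathbf G]=4\hat{\mathbf r}\cdot\mathbf G$, the odd part of Eq. (A2) reads

$$
\nabla^2\Big[Y-\frac{m_{\rm r}^3}{4\pi}\,r\,\mathbf r\cdot\mathbf G\Big]=\varrho(\mathbf r). \tag{A5}
$$

Here $\varrho$ is odd and bounded on the ball, and tends to zero at the origin. We extend it by zero outside the ball.

The bracket in Eq. (A5) is the Newtonian potential of $\varrho$ plus an odd harmonic function. The harmonic function is linear in $\mathbf r$ up to $O(r^3)$. For the potential, the oddness of $\varrho$ gives

$$
\int d\mathbf z\,\frac{\varrho(\mathbf z)}{|\mathbf r-\mathbf z|}=\mathbf r\cdot\!\int d\mathbf z\,\frac{\mathbf z\,\varrho(\mathbf z)}{z^3}+r^2\!\int d\mathbf z\,K(\hat{\mathbf r},\mathbf z)\,\varrho(r\mathbf z), \tag{A6}
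$$

where

$$
K(\hat{\mathbf r},\mathbf z)=\frac1{2|\hat{\mathbf r}-\mathbf z|}-\frac1{2|\hat{\mathbf r}+\mathbf z|}-\frac{\hat{\mathbf r}\cdot\mathbf z}{z^3}.
$$

The kernel $K$ has integrable singularities and decays as $z^{-4}$, so it is integrable on $\mathbb R^3$. Dominated convergence shows that the last term of Eq. (A6) is $o(r^2)$, uniformly in direction. The bracket in Eq. (A5) therefore equals $\mathbf r\cdot\mathbf b_\chi+o(r^2)$, which is Eq. (9).

## Appendix B: Triplet pair amplitude in a noncollinear spin-dependent field

We consider the BdG theory for equal masses, with $\hat h=h+\mathbf B(\mathbf x)\cdot\boldsymbol\sigma$. This includes a position-dependent Rabi coupling. We take $V$ and $\mathbf B$ real analytic and $V-|\mathbf B|$ confining, and keep the other assumptions of Sec. II.

Write the matrix $\langle\Psi_\alpha(\mathbf x)\Psi_\beta(\mathbf y)\rangle$ as $\hat F=(F_{\rm s}+\mathbf d\cdot\boldsymbol\sigma)\,i\sigma_y$. The vector $\mathbf d$ contains the three triplet amplitudes and is the part odd in $\mathbf r$. Equation (4) becomes

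$$
[h(\mathbf x)+h(\mathbf y)]\hat F+\mathbf B(\mathbf x)\cdot\boldsymbol\sigma\,\hat F+\hat F\,\mathbf B(\mathbf y)\cdot\boldsymbol\sigma^{\rm T}=\Delta\,\delta(\mathbf r)\,i\sigma_y+\hat S. \tag{B1}
$$

The entries of $\hat S$ are again products of $\Delta$ with one-body density matrices, so they obey Eq. (7). Appendix A then applies entry by entry, and the $1/r$ singularity lies only in the singlet channel.

Since $\sigma_y\boldsymbol\sigma^{\rm T}=-\boldsymbol\sigma\sigma_y$, the field terms act on the singlet as multiplication by $[\mathbf B(\mathbf x)-\mathbf B(\mathbf y)]\cdot\boldsymbol\sigma$. Thus $m_{\rm r}\mathbf r\cdot\mathbf g$ is replaced by $(\mathbf r\cdot\nabla)\mathbf B\cdot\boldsymbol\sigma$, and Eq. (9) becomes

$$
\int d\mathbf R\,\chi\,d_j=\mathbf r\cdot\mathbf b_{\chi,j}+\frac{m^2}{16\pi}\,r\,\mathbf r\cdot\!\int d\mathbf R\,\chi\Delta\nabla B_j+o(r^2),\qquad j=x,y,z. \tag{B2}
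$$

Each $d_j$ therefore has a $p$-wave component near every point where $\Delta\nabla B_j\ne0$.

If all three $p$-wave components vanish near $\mathbf R_0$, analyticity makes $\mathbf B$ constant. A global spin rotation then reduces the problem to Sec. II C. The criterion consequently holds for the full vector $\mathbf d$, with (a) replaced by the condition that $\mathbf B$ is constant and the expectation value of the total spin is zero.
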